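\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}\newcommand{\U}{\mathbb{U}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}\newcommand{\uu}{\mathrm{u}}\newcommand{\st}{\mathrm{s}}
\newcommand{\Id}{\mathrm{Id}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\bol}{bol}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Lip}{Lip}
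\newcommand{\tribar}[1]{|\kern-1.5pt|\kern-1.5pt|#1|\kern-1.5pt|\kern-1.5pt|}

\begin{document}
\title{Extremal Norms Without Fiber-Bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bochi and Garibaldi constructed extremal norms for irreducible, strongly bunched H\"older cocycles over transitive hyperbolic homeomorphisms. We prove that extremal norms exist on an open and dense subset of the space of all $\theta$-H\"older cocycles, with no bunching assumption. Whenever an extremal norm exists, it can be chosen $\theta$-H\"older. We also determine, in every dimension, the amount of bunching under which irreducibility is a sufficient condition. In particular, in each dimension $d\ge3$ there are irreducible fiber-bunched cocycles with no extremal norm.
\end{abstract}

\section{Introduction}

\subsection{Extremal norms}

Let $T$ be a homeomorphism of a compact metric space $(X,\dd)$, and let $\E$ be a real vector bundle of rank $d$ over $X$. An \emph{automorphism} $\Phi$ of $\E$ covering $T$ is a continuous family of linear isomorphisms $\Phi_x\colon\E_x\to\E_{Tx}$. For the trivial bundle this is a linear cocycle. The number
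$$
\beta(\Phi)\coloneqq\lim_{n\to\infty}\frac1n\log\sup_{x\in X}\|\Phi^n_x\|
$$
is the largest Lyapunov exponent that occurs for a $T$-invariant probability measure \cite[\S1.1]{BG}. A \emph{Finsler norm} is a continuous family of norms on the fibers. It is \emph{extremal} if
$$
\tribar{\Phi u}\le e^{\beta(\Phi)}\tribar{u}\quad\text{for all }u\in\E .
$$
If such a norm exists, then $\Phi$ is \emph{relatively product bounded}: there is $K$ with
\begin{equation}\label{e.rpb}
\|\Phi^n_x\|\le Ke^{n\beta(\Phi)}\quad\text{for all }x\in X,\ n\ge0 .
\end{equation}

Throughout the paper $T$ is a hyperbolic homeomorphism, with exponents $\lambda_\uu,\lambda_\st$, and $\E$ is a $\theta$-H\"older bundle. We suppose that $\theta\le1$ or that $\dd$ is an ultrametric. The space of $\theta$-H\"older automorphisms, with the $\theta$-H\"older topology, is denoted $\Aut^\theta(\E,T)$. Definitions are recalled in Section~\ref{s.setting}.

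\subsection{Previous results}

For $d=1$, the existence of an extremal norm is the Ma\~n\'e Lemma of ergodic optimization. Lopes and Thieullen \cite{LT} proved it for Anosov diffeomorphisms with a loss in the H\"older exponent, and Bousch \cite{Bousch} removed the loss; see also \cite{STY}. For cocycles over a full shift that depend on one symbol, the basic results are those of Rota and Strang \cite{RS} and Barabanov \cite{Barabanov}. When a cocycle is precompact, Kalinin and Sadovskaya \cite{KS} obtain a H\"older invariant norm.

The closest work to ours is that of Bochi and Garibaldi \cite{BG}. Write $\bol(L)\coloneqq\|L\|\,\|L^{-1}\|$. Given $\eta_\uu,\eta_\st\in(0,\theta]$, the automorphism $\Phi$ is \emph{$(\eta_\uu,\eta_\st)$-bunched} if, for some Riemannian norm,
$$
\log\bol(\Phi_x)<\min\{\eta_\uu\lambda_\uu(x),\ \eta_\st\lambda_\st(x)\}\quad\text{for all }x\in X .
$$
\emph{Fiber-bunched} means $(\theta,\theta)$-bunched. For $d\le2$, \emph{strongly bunched} means fiber-bunched. For $d\ge3$ it means $(\eta_0,\theta)$-bunched, where
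$$
\eta_0=\inf_X\frac{\theta\lambda_\st}{\lambda_\st+\lambda_\uu+\Lambda_\uu}
$$
and $\Lambda_\uu$ bounds the exponent of expansion along unstable sets from above. Finally, $\Phi$ is \emph{irreducible} if its only $\theta$-H\"older invariant subbundles are $0$ and $\E$.

The main theorem of \cite{BG} is that, for transitive $T$, every strongly bunched irreducible automorphism has an extremal norm. The norm is H\"older with an exponent smaller than $\theta$. The proof passes through a property called spannability (see \S\ref{ss.holonomies}). Two questions are left open there: whether strong bunching is needed for spannability (after Theorem~3.7), and whether Bousch's method can prevent the loss of exponent (footnote to Theorem~5.2).

Fiber-bunched automorphisms that satisfy the pinching and twisting conditions of \cite{BV} are also spannable, by an observation of Butler \cite[Remark~3.12]{BG}; see Park \cite{Park} for a direct proof. Strong bunching is still a hypothesis in recent work, such as \cite{Backes}. All these constructions of extremal norms in higher dimension rely on stable and unstable holonomies, which a general H\"older cocycle does not have.

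\subsection{The main results}

Our first theorem has no bunching hypothesis.

\begin{theorem}\label{t.generic}
Suppose that $T$ is transitive and $X$ is infinite. There is an open and dense set $\cG\subseteq\Aut^\theta(\E,T)$ such that every $\Phi\in\cG$ admits a $\theta$-H\"older extremal norm.

Moreover, let $\cK\subseteq\Aut^\theta(\E,T)$ be compact, with finite upper box dimension for the $C^0$ norm. Then there is $\Theta\in\Aut^\theta(\E,\mathrm{id})$, as close to the identity as desired, such that $\Phi\circ\Theta\in\cG$ for all $\Phi\in\cK$.
\end{theorem}

Thus the exceptional set has infinite codimension, in the sense that any Lipschitz family with finitely many parameters can be pushed off it. The regularity in Theorem~\ref{t.generic} comes from the next result, which does not need transitivity.

\begin{theorem}\label{t.equivalence}
For $\Phi\in\Aut^\theta(\E,T)$, the following are equivalent:
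\begin{enumerate}
\item $\Phi$ is relatively product bounded;
\item $\Phi$ admits an extremal norm;
\item $\Phi$ admits a $\theta$-H\"older extremal norm.
\end{enumerate}
\end{theorem}

The exponent $\theta$ cannot be improved. For transitive $T$, the only extremal norms of the scalar cocycle $e^{g-g\circ T}$ are the multiples of $e^g|\cdot|$.

We next ask when irreducibility is enough.

\begin{theorem}\label{t.irreducible}
Suppose that $T$ is transitive and $\Phi\in\Aut^\theta(\E,T)$ is irreducible. Assume either that $d\le2$ and $\Phi$ is fiber-bunched, or that $\Phi$ is $(\eta_\uu,\eta_\st)$-bunched with
$$
\eta_\uu+\eta_\st\le\theta .
$$
Then $\Phi$ is spannable and admits a $\theta$-H\"older extremal norm.
\end{theorem}

Since $\eta_0\lambda_\uu\le(\theta-\eta_0)\lambda_\st$, this covers all strongly bunched irreducible automorphisms. For a shift with $\lambda_\uu=\lambda_\st=\lambda$ and $d\ge3$, the permitted bound on $\log\bol$ goes from $\theta\lambda/3$ to $\theta\lambda/2$. It can go no further:

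\begin{theorem}\label{t.sharp}
Given constants $\theta,\lambda_\uu,\lambda_\st>0$, let $T$ be the full shift on three symbols with the metric \eqref{e.metric}, whose exponents are $\lambda_\uu,\lambda_\st$. Put
$$
c_2\coloneqq\theta\min\{\lambda_\uu,\lambda_\st\},\qquad
c_d\coloneqq\frac{\theta\lambda_\uu\lambda_\st}{\lambda_\uu+\lambda_\st}\quad(d\ge3).
$$
For $d\ge2$ and $c>0$, the following statement is true if and only if $c\le c_d$: every irreducible $\theta$-H\"older $\mathit{GL}(d,\R)$-cocycle over $T$ that satisfies $\log\bol<c$ everywhere, for some Riemannian norm, admits an extremal norm.

In particular, for every $d\ge3$ there is an irreducible fiber-bunched cocycle that has no extremal norm and is not spannable.
\end{theorem}

\subsection{Consequences}

Several applications obtained in \cite{BG} under strong bunching now hold for typical H\"older automorphisms. The first item below goes back to Wirth \cite{Wirth} and the last one to Morris \cite{Morris}, for the joint spectral radius.

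\begin{corollary}\label{c.applications}
Let $\Phi\in\cG$. Then:
\begin{enumerate}
\item on a neighborhood of $\Phi$ in $\Aut^\theta(\E,T)$, the function $\beta$ is Lipschitz for the $C^0$ norm;
\item an invariant measure whose support lies in the support of a Lyapunov maximizing measure is itself Lyapunov maximizing;
\item the largest Lyapunov exponent among periodic orbits of period at most $n$ is $\beta(\Phi)-O(n^{-\tau})$, for every $\tau>0$.
\end{enumerate}
Items \textup{(b)} and \textup{(c)} hold for every relatively product bounded $\Phi\in\Aut^\theta(\E,T)$.
\end{corollary}

\subsection{Organization of the paper}

Section~\ref{s.setting} fixes the setting. Section~\ref{s.subbundles} proves the spannability part of Theorem~\ref{t.irreducible}.

Section~\ref{s.growth} contains the main argument. Even without bunching, a vector that has been expanded at the maximal rate throughout its past can be transported along unstable sets. This leads to a weak form of spannability. We show that it implies \eqref{e.rpb}, and that it can be produced by a random perturbation.

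In Section~\ref{s.norms} we build the norm from \eqref{e.rpb} and deduce the positive results. Appendix~\ref{s.examples} contains the examples for Theorem~\ref{t.sharp}.

\section{The H\"older setting}\label{s.setting}

\subsection{Hyperbolic homeomorphisms}

Let $W^\st_\eps(x)$ be the set of $y$ with $\dd(T^nx,T^ny)\le\eps$ for all $n\ge0$, and $W^\st(x)$ the set of $y$ with $\dd(T^nx,T^ny)\to0$. Define $W^\uu_\eps(x)$ and $W^\uu(x)$ in the same way using $T^{-1}$. As in \cite[\S2.4]{BG}, $T$ is \emph{hyperbolic} if it is bi-Lipschitz and there are constants $0<\eps_1<\eps_0$, $C_0\ge1$ and positive continuous functions $\lambda_\uu,\lambda_\st$ such that:
\begin{itemize}
\item $T$ contracts distances in $W^\st_{\eps_0}(x)$ by the factor $e^{-\lambda_\st(x)}$, and $T^{-1}$ contracts distances in $W^\uu_{\eps_0}(x)$ by the factor $e^{-\lambda_\uu(x)}$;
\item if $\dd(x,y)\le2\eps_1$, then $W^\uu_{\eps_0}(x)\cap W^\st_{\eps_0}(y)$ is a single point $[x,y]$, which varies continuously and lies within $C_0\dd(x,y)$ of both $x$ and $y$.
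\end{itemize}
Put $\lambda\coloneqq\min_X\min\{\lambda_\uu,\lambda_\st\}$. For a small enough $\eps_2>0$,
\begin{equation}\label{e.expansive}
\dd(T^ix,T^iy)\le\eps_2\ \text{ for }|i|\le n\quad\Longrightarrow\quad\dd(x,y)\le2\eps_0e^{-\lambda n}.
\end{equation}
Indeed, uniqueness of the bracket gives $T^i[x,y]=[T^ix,T^iy]$ for $|i|\le n$, so $[x,y]$ is within $\eps_0e^{-\lambda n}$ of $x$ and of $y$.

If $T$ is transitive, then for each $x$ the sets
\begin{equation}\label{e.dense}
\textstyle\bigcup_{n\ge0}W^\st(T^{-n}x)\quad\text{and}\quad\bigcup_{n\ge0}W^\uu(T^nx)\quad\text{are dense}
\end{equation}
\cite[Lemma~3.8]{BG}. If in addition $X$ is infinite, there is a periodic point $p$ such that $W^\uu(p)\cap W^\st(p)$ meets infinitely many orbits. This is a standard consequence of the spectral decomposition \cite[Ch.~7]{Ruelle}.

\subsection{Bundles and automorphisms}

A $\theta$-H\"older bundle is one with $\theta$-H\"older transition functions. A $\theta$-H\"older partition of unity embeds it in a trivial bundle. We therefore assume that $\E_x\subseteq\R^N$ and that the orthogonal projection $P(x)$ onto $\E_x$ is $\theta$-H\"older in $x$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\R^N$.

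The \emph{matrix} of $\Phi$ is $A(x)\coloneqq\Phi_xP(x)$. We write $A^n(x)\coloneqq A(T^{n-1}x)\cdots A(x)$ and $A^0\coloneqq\Id$, so $\|A^n(x)\|=\|\Phi^n_x\|$. The automorphism is $\theta$-H\"older when $A$ is, and its $C^0$ and $\theta$-H\"older norms are those of $A$. These notions agree with \cite[\S2.3]{BG}, with $P(y)|_{\E_x}$ as transport maps. A Finsler norm is $\theta$-H\"older if its value on each $\theta$-H\"older local section is $\theta$-H\"older.

The \emph{adjoint} $\Phi^*$ is the automorphism covering $T^{-1}$ whose matrix at $Tx$ is $A(x)^*$. It has the same $\beta$ as $\Phi$.

\begin{lemma}\label{l.neighborhood}
The function $\beta$ is continuous on $\Aut^\theta(\E,T)$. Let $\cK$ be a compact set on which $\beta=0$, and let $\eps>0$. Then there are a neighborhood $\cN$ of $\cK$ and constants $C$ and $b\ge\lambda$ such that each $\Psi\in\cN$ has $\theta$-H\"older norm at most $C$ and satisfies
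$$
\beta(\Psi)\ge-\eps,\qquad\|\Psi_x^{\pm1}\|\le e^b,\qquad\|\Psi^n_x\|\le Ce^{\eps n}\quad(x\in X,\ n\ge0).
$$
\end{lemma}

\begin{proof}
By subadditivity, $\beta$ is an infimum of continuous functions. Kalinin proved that the Lyapunov exponents of any ergodic measure are approximated by those of periodic orbits, for every H\"older bundle automorphism over a hyperbolic system \cite[Theorem~1.4 and the remarks after it]{Kalinin}. Hence $\beta$ is also a supremum of continuous functions. (This argument is in \cite[Remark~5.5]{BG}.) If $\beta(\Phi)=0$, then $\sup_x\|\Phi^n_x\|<e^{\eps n}$ for some $n$. This is an open condition, and it gives the last bound near $\Phi$. The rest follows by compactness.
\end{proof}

\section{Invariant subbundles}\label{s.subbundles}

In this section $T$ is transitive and $\Phi$ is fiber-bunched.

\subsection{Holonomies and spannability}\label{ss.holonomies}

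We use the following facts from \cite[Proposition~2.8, Corollary~3.5]{BG}. The limits
\begin{equation}\label{e.holonomies}
H^\uu_{z\gets x}=\lim_{k\to\infty}A^k(T^{-k}z)\,\Phi_x^{-k},\qquad
H^\st_{z\gets x}=\lim_{k\to\infty}(\Phi^k_z)^{-1}P(T^kz)\,\Phi^k_x
\end{equation}
exist for $z\in W^\uu(x)$ and $z\in W^\st(x)$, respectively. For $\star\in\{\uu,\st\}$, they satisfy $H^\star_{x\gets x}=\Id$, $H^\star_{z\gets y}H^\star_{y\gets x}=H^\star_{z\gets x}$ and $\Phi_zH^\star_{z\gets x}=H^\star_{Tz\gets Tx}\Phi_x$. For $z\in W^\star_{\eps_0}(x)$ they depend continuously on $(x,z)$, and
\begin{equation}\label{e.close}
\|H^\star_{z\gets x}u-u\|=O\big(\dd(x,z)^\theta\|u\|\big).
\end{equation}
A continuous $\Phi$-invariant subbundle is $\theta$-H\"older if and only if it is invariant under both families of holonomies.

The automorphism is \emph{spannable} if, for all $x,y\in X$ and all nonzero $u\in\E_x$, the space $\E_y$ is spanned by the vectors
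$$
H^\st_{y\gets T^nz}\,\Phi^n\,H^\uu_{z\gets x}u,\qquad n\ge0,\quad z\in W^\uu(x)\cap T^{-n}W^\st(y).
$$

The next lemma is essentially the first step in the proof of \cite[Theorem~3.7]{BG}.

\begin{lemma}\label{l.saturation}
Let $\U\subseteq\E$ be a nonempty set with $\Phi(\U)\subseteq\U$ that is invariant under unstable holonomies. Then the spaces
$$
\F_y\coloneqq\operatorname{span}\{H^\st_{y\gets z}v\ ;\ z\in W^\st(y),\ v\in\U\cap\E_z\}
$$
form a continuous subbundle, invariant under $\Phi$ and under stable holonomies.
\end{lemma}

\begin{proof}
Clearly $\F$ is $H^\st$-invariant and $\Phi(\F)\subseteq\F$. Given $y,z,v$ as above, choose $m$ with $T^mz\in W^\st_{\eps_1}(T^my)$. For $y'$ near $y$ put $z'\coloneqq T^{-m}[T^mz,T^my']$. Then $y'\mapsto H^\st_{y'\gets z'}H^\uu_{z'\gets z}v$ is a continuous local section of $\F$ through $H^\st_{y\gets z}v$. So $\dim\F_y$ is lower semicontinuous. The set where it is minimal is closed, and with each point $y$ it contains every $W^\st(T^{-n}y)$. By \eqref{e.dense} this set is $X$. Hence the dimension is constant, $\Phi(\F)=\F$, and the sections above provide continuous local frames.
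\end{proof}

\subsection{The sharp bunching condition}

\begin{proposition}\label{p.spannable}
Under the hypotheses of Theorem~\ref{t.irreducible}, $\Phi$ is spannable.
\end{proposition}

\begin{proof}
Suppose that spannability fails for some nonzero $u\in\E_{x_0}$. Apply Lemma~\ref{l.saturation} to $\U\coloneqq\{\Phi^nH^\uu_{z\gets x_0}u\ ;\ n\ge0,\ z\in W^\uu(x_0)\}$. We obtain a subbundle $\F\ne\E$. Define
$$
\G_y\coloneqq\{w\in\E_y\ ;\ H^\uu_{z\gets y}w\in\F_z\text{ for all }z\in W^\uu(y)\}.
$$
The proof of Lemma~\ref{l.saturation} also applies to $\Phi^*$, with the adjoint holonomies, and to the set $\F^\perp$. The subbundle it produces is $\G^\perp$. Therefore $\G$ is a continuous subbundle, invariant under $\Phi$ and $H^\uu$, and $\U\subseteq\G\subseteq\F$. It suffices to show that $\G$ is $H^\st$-invariant, since this contradicts irreducibility. If $d\le2$ then $\G=\F$ and we are done. So assume $(\eta_\uu,\eta_\st)$-bunching with $\eta_\uu+\eta_\st\le\theta$.

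We may take the Riemannian norm in the bunching condition to be $\theta$-H\"older. Then $\log\|\Phi_x\|$, computed in that norm, is $\theta$-H\"older. By submultiplicativity,
\begin{equation}\label{e.distortion}
\|\Phi^n_z\|\,\|(\Phi^n_y)^{-1}\|=O\Big(\prod_{j<n}\bol(\Phi_{T^jy})\Big)
\end{equation}
whenever $z\in W^\st_{\eps_0}(y)$ or $T^nz\in W^\uu_{\eps_0}(T^ny)$.

\smallskip
\emph{Step 1. There are $m\ge0$ and $c>0$ such that, for all $y\in X$ and $w\in\F_y$, some $z\in T^mW^\uu_{\eps_0}(T^{-m}y)$ satisfies $\dist(H^\uu_{z\gets y}w,\F_z)\ge c\dist(w,\G_y)$.}

Adding an element of $\G_y$ to $w$ changes neither side. So we only need to consider the compact set of unit vectors of $\F$ orthogonal to $\G$. For such a vector $w\in\F_y$ there is $z\in W^\uu(y)$ with $H^\uu_{z\gets y}w\notin\F_z$. Take $m$ with $T^{-m}z\in W^\uu_{\eps_1}(T^{-m}y)$. For $(y',w')$ near $(y,w)$, the point $T^m[T^{-m}y',T^{-m}z]$ gives a uniform positive lower bound. The sets $T^mW^\uu_{\eps_0}(T^{-m}y)$ increase with $m$, so compactness completes the step.

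\smallskip
\emph{Step 2. There is $c'>0$ such that, for all $r\in(0,\eps_0]$, $y\in X$ and $w\in\F_y$, some $z\in W^\uu_r(y)$ satisfies}
$$
\dist(H^\uu_{z\gets y}w,\F_z)\ge c'r^{\eta_\uu}\dist(w,\G_y).
$$
Let $\Sigma_n\coloneqq\sum_{j=1}^n\lambda_\uu(T^jy)$, and take the least $n\ge0$ with $\eps_0e^{-\Sigma_n}\le r$. Then $e^{\Sigma_n}=O(1/r)$. Apply Step~1 to $\Phi^{n+m}w$, and call the resulting point $T^{n+m}z$. We have $T^nz\in W^\uu_{\eps_0}(T^ny)$, so $z\in W^\uu_r(y)$. By invariance of $\F$ and $\G$,
$$
\|\Phi^{n+m}_z\|\,\|(\Phi^{n+m}_y)^{-1}\|\,\dist(H^\uu_{z\gets y}w,\F_z)\ge c\dist(w,\G_y).
$$
By \eqref{e.distortion} and bunching, the product of the two norms is $O(e^{\eta_\uu\Sigma_n})=O(r^{-\eta_\uu})$.

\smallskip
\emph{Step 3. If $x\in W^\st_{\eps_0}(y)$ is close to $y$ and $g\in\G_x$ is a unit vector, then $\dist(H^\st_{y\gets x}g,\G_y)=O(\dd(x,y)^{\eta_\st})$.}

Let $r\coloneqq\dd(x,y)>0$ and $w\coloneqq H^\st_{y\gets x}g\in\F_y$. Take $z$ from Step~2 and put $x'\coloneqq[x,z]$. The points $x,y,z,x'$ are within $O(r)$ of one another. The vector $g'\coloneqq H^\st_{z\gets x'}H^\uu_{x'\gets x}g$ belongs to $\F_z$, because $\G\subseteq\F$ is $H^\uu$-invariant and $\F$ is $H^\st$-invariant. By \eqref{e.close}, both $g'$ and $H^\uu_{z\gets y}w$ are within $O(r^\theta)$ of $g$. Step~2 now gives $\dist(w,\G_y)=O(r^{\theta-\eta_\uu})=O(r^{\eta_\st})$.

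\smallskip
We finish with the rigidity argument of \cite[Proposition~3.4]{BG}. Let $x\in W^\st_{\eps_0}(y)$ and let $g\in\G_x$ be a unit vector. Applying Step~3 to $\Phi^ng$ for large $n$ and pulling back,
$$
\dist(H^\st_{y\gets x}g,\G_y)=O\big(\|(\Phi^n_y)^{-1}\|\,\|\Phi^n_x\|\,\dd(T^nx,T^ny)^{\eta_\st}\big).
$$
This tends to $0$, by \eqref{e.distortion} and the strict inequality $\log\bol<\eta_\st\lambda_\st$. So $\G$ is invariant under local stable holonomies, and by equivariance under all of them.
\end{proof}

\section{Bounding the growth}\label{s.growth}

From now on no bunching is assumed. In this section and the next we replace $\dd$ by the metric $\dd^\theta$. The map $T$ remains hyperbolic, with exponents multiplied by $\theta$. Thus we may suppose that $\theta=1$. We fix
$$
\eps\coloneqq\lambda/20 .
$$

\subsection{Partial holonomies}

The following estimate uses only an upper bound on growth, in the spirit of \cite[Lemma~3.1]{Kalinin}.

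\begin{lemma}\label{l.partial}
Let $\cN$ be as in Lemma~\ref{l.neighborhood}. There is $C_1$ with the following property. Let $\Psi\in\cN$ have matrix $A$. Suppose that $\dd(T^{-k}z,T^{-k}x)\le\Delta e^{-\lambda k}$ for all $k\ge0$, and that $u\in\E_x$ satisfies $\|\Psi^{-k}u\|\le e^{\eps k}$ for $0\le k\le n$. Then the vectors $h_k\coloneqq A^k(T^{-k}z)\Psi^{-k}u$ satisfy
$$
\|h_n-h_k\|\le C_1\Delta e^{-(\lambda-2\eps)k}\qquad(0\le k\le n).
$$
The same holds for $\Psi^*$, with $T^{-1}$ in place of $T$.
\end{lemma}

\begin{proof}
We have $h_{k+1}-h_k=A^k(T^{-k}z)\,[A(T^{-k-1}z)-A(T^{-k-1}x)]\,\Psi^{-k-1}u$. The three factors have norms $O(e^{\eps k})$, $O(\Delta e^{-\lambda k})$ and $O(e^{\eps k})$. Sum the geometric series.
\end{proof}

Call a unit vector $u\in\E_x$ \emph{admissible} for $\Phi$ if $\|\Phi^{-k}u\|\le e^{-k\beta(\Phi)}$ for all $k\ge0$. By the lemma, applied to $e^{-\beta(\Phi)}\Phi$, the limit
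$$
u^z\coloneqq\lim_{k\to\infty}A^k(T^{-k}z)\,\Phi^{-k}u\in\E_z
$$
exists for every $z\in W^\uu(x)$. Likewise, if $\xi\in\E_y$ is admissible for $\Phi^*$ and $z\in W^\st(y)$, we can define $\xi^z\coloneqq\lim_kA^k(z)^*(\Phi^*)^{-k}\xi\in\E_z$.

We say that $\Phi$ is \emph{top-transverse} if, whenever $u\in\E_x$ is admissible for $\Phi$ and $\xi\in\E_y$ is admissible for $\Phi^*$, there are $n\ge0$ and $z\in W^\uu(x)\cap T^{-n}W^\st(y)$ such that
\begin{equation}\label{e.transverse}
\langle\xi^{T^nz},\Phi^nu^z\rangle\ne0 .
\end{equation}
This property is unchanged when $\Phi$ is multiplied by a positive constant. It is modeled on spannability and on its reformulation as transversality in \cite{Park}. If $\Phi$ is fiber-bunched, then \eqref{e.holonomies} shows that the pairing \eqref{e.transverse} equals $\langle\xi,H^\st_{y\gets T^nz}\Phi^nH^\uu_{z\gets x}u\rangle$. So \emph{spannable automorphisms are top-transverse}.

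\subsection{Relative product boundedness}

\begin{proposition}\label{p.bounded}
If $\Phi$ is top-transverse, then \eqref{e.rpb} holds with a single constant $K$ for all automorphisms in a neighborhood of $\Phi$.
\end{proposition}

\begin{proof}
Since $\beta$ is continuous, we may rescale and consider only automorphisms with $\beta=0$. Put $M_n(\Psi)\coloneqq\max_{0\le i\le n}\sup_x\|\Psi^i_x\|$. We claim that there is an integer $j\ge1$ such that, for all $\Psi$ within distance $1/j$ of $\Phi$ and all $n$,
\begin{equation}\label{e.doubling}
M_n(\Psi)\ge j\quad\Longrightarrow\quad M_{2n+j}(\Psi)\ge M_n(\Psi)^2/j .
\end{equation}
The claim gives the result with $K=2j$. Indeed, suppose that $M_n(\Psi)\ge2j$, and define $m_0=n$, $m_{i+1}=2m_i+j$. Then $M_{m_i}(\Psi)/j\ge2^{2^i}$ while $m_i\le2^i(n+j)$. This contradicts $\beta(\Psi)=0$.

If the claim is false, there are $\Psi_j\to\Phi$ and integers $n_j$ such that
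\begin{equation}\label{e.failure}
\mu_j\coloneqq M_{n_j}(\Psi_j)\ge j,\qquad M_{2n_j+j}(\Psi_j)<\mu_j^2/j .
\end{equation}
After decreasing $n_j$, we can assume that $\mu_j=\|(\Psi_j^{n_j})_{y_j}\|$ for some point $y_j$. Note that $n_j\to\infty$. Let $x_j\coloneqq T^{n_j}y_j$, and choose unit singular vectors $\xi_j\in\E_{y_j}$, $u_j\in\E_{x_j}$ with
$$
\Psi_j^{n_j}\xi_j=\mu_ju_j,\qquad(\Psi_j^*)^{n_j}u_j=\mu_j\xi_j .
$$
For $0\le k\le n_j$ we have $\|\Psi_j^{-k}u_j\|=\|\Psi_j^{n_j-k}\xi_j\|/\mu_j\le1$, and similarly $\|(\Psi_j^*)^{-k}\xi_j\|\le1$. Along a subsequence, $u_j\to u\in\E_x$ and $\xi_j\to\xi\in\E_y$. These limits are admissible for $\Phi$ and $\Phi^*$. Let $n$ and $z$ satisfy \eqref{e.transverse}.

Take $m$ with $T^{-m}z\in W^\uu_{\eps_1}(T^{-m}x)$ and $T^{n+m}z\in W^\st_{\eps_1}(T^my)$. For large $j$, define
$$
z_j\coloneqq\big[\,T^m[T^{-m}x_j,T^{-m}z],\ T^{-n-m}[T^{n+m}z,T^my_j]\,\big].
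$$
Then $z_j\to z$. The distances $\dd(T^{-k}z_j,T^{-k}x_j)$ and $\dd(T^{n+k}z_j,T^ky_j)$ are $O(e^{-\lambda k})$, uniformly in $j$. Let $A_j$ be the matrix of $\Psi_j$. For fixed $k$, the vectors $A_j^k(T^{-k}z_j)\Psi_j^{-k}u_j$ converge to $A^k(T^{-k}z)\Phi^{-k}u$. Lemma~\ref{l.partial} bounds the tails uniformly in $j$, and the same applies to the adjoints. Hence
$$
\mu_j^{-1}A_j^{n_j}(T^{-n_j}z_j)\,\xi_j\to u^z,\qquad\mu_j^{-1}A_j^{n_j}(T^nz_j)^*u_j\to\xi^{T^nz}.
$$
It follows that
$$
\mu_j^{-2}\big\langle u_j,\,A_j^{2n_j+n}(T^{-n_j}z_j)\,\xi_j\big\rangle\to\langle\xi^{T^nz},\Phi^nu^z\rangle\ne0 .
$$
For large $j$ this contradicts \eqref{e.failure}.
\end{proof}

\subsection{Typical automorphisms are top-transverse}

\begin{proposition}\label{p.dense}
Let $T$, $X$ and $\cK$ be as in Theorem~\ref{t.generic}. There is $\Theta\in\Aut^\theta(\E,\mathrm{id})$, as close to the identity as desired, such that $\Phi\circ\Theta$ is top-transverse for all $\Phi\in\cK$.
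\end{proposition}

We perturb at random in $m$ small balls and play a union bound against many independent conditions, as in the theory of prevalence \cite{SYC}. The difficulty is that admissible vectors and their partial holonomies change with the perturbation in an uncontrolled way. We avoid it by truncating orbits at time $L$, and by making the balls so small that a truncated orbit meets only boundedly many of them.

\begin{proof}
Replace each $\Phi\in\cK$ by $e^{-\beta(\Phi)}\Phi$. The new set $\cK$ is still compact and of finite box dimension, and $\beta=0$ on it. Let $\cN$ and $b$ be given by Lemma~\ref{l.neighborhood}. Put $\alpha\coloneqq\eps/(6b)$, and let $e^\Lambda>1$ be a Lipschitz constant for $T$.

The integer $m$ will be chosen at the end, in terms of the data fixed so far. Take a periodic point $p$ and points $q_1,\dots,q_m\in W^\uu(p)\cap W^\st(p)$ such that $p,q_1,\dots,q_m$ have distinct orbits. These orbits accumulate only on the orbit of $p$. So there is $r_0>0$ such that
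\begin{equation}\label{e.isolated}
\dd(T^iq_a,q_c)\ge r_0\quad\text{unless }i=0\text{ and }a=c .
\end{equation}
Let $L$ be a large integer. Let $\ell\in[\alpha L/2,\alpha L]$ be a multiple of the period of $p$, and put $r\coloneqq e^{-\lambda\ell/2}$. The constants in $O(\cdot)$ may depend on $\cK$, $\cN$ and $q_1,\dots,q_m$, but not on $L$ or on the other choices below.

\smallskip
\emph{Step 1: the perturbation.} Let $t_1,\dots,t_m$ be $N\times N$ matrices whose entries are independent and uniformly distributed in $[-1,1]$. Put $\rho_a(x)\coloneqq\max\{0,1-\dd(x,q_a)/r\}$ and
$$
\Theta_t(u)\coloneqq u+r^2\sum_a\rho_a(x)P(x)t_au\qquad(u\in\E_x).
$$
The Lipschitz norm of $\Theta_t-\Id$ is $O(r)$. Thus $\Phi\circ\Theta_t\in\cN$ for all $\Phi\in\cK$ and all $t$, when $L$ is large. If $\Phi$ has matrix $A$, we write $A_t$ for the matrix of $\Phi\circ\Theta_t$. It suffices to show that, for each large $L$, some $t$ has the required property.

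\smallskip
\emph{Step 2: connecting orbits.} Call $(x,y)$ a \emph{pair of ends} if $T^{-\ell}x$ and $T^\ell y$ are within $r^2$ of $p$. The points $T^{\pm\ell}q_a$ are within $O(r^2)$ of $p$. So for such a pair we can define
$$
w_a'\coloneqq T^\ell[T^{-\ell}x,T^{-\ell}q_a],\qquad w_a\coloneqq T^{-\ell}[T^\ell w_a',T^\ell y].
$$
Then
\begin{equation}\label{e.follows}
T^iw_a\ \text{ is within }O(r^2)\text{ of }\quad
\begin{cases}T^ix&\text{if }i\le-\ell,\\T^iq_a&\text{if }|i|\le\ell,\\T^iy&\text{if }i\ge\ell.\end{cases}
\end{equation}

A \emph{datum} is a tuple $(\Phi,x,y,v,\zeta)$, where $\Phi\in\cK$, $(x,y)$ is a pair of ends, and $v,\zeta\in\R^N$ have norm at most $e^{\eps L}$. To a datum and a parameter $t$ we associate
$$
v_a\coloneqq A_t^L(T^{-L}w_a)v,\qquad\zeta_a\coloneqq A_t^L(Tw_a)^*\zeta,\qquad f_a\coloneqq\langle\zeta_a,A_t(w_a)v_a\rangle .
$$
Note that $v_a\in\E_{w_a}$ and $\zeta_a\in\E_{Tw_a}$.

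\smallskip
\emph{Step 3: if $\Psi=\Phi\circ\Theta_t$ is not top-transverse, then some datum with first entry $\Phi$ satisfies, for all $a$,}
\begin{equation}\label{e.bad}
\|v_a\|,\ \|\zeta_a\|\ge\tfrac13e^{-\eps L/2},\qquad f_a=O(e^{-(\lambda-4\eps)L}).
\end{equation}

Let $u\in\E_{x_0}$ and $\xi\in\E_{y_0}$ be admissible for $\Psi$ and $\Psi^*$, with all the pairings \eqref{e.transverse} equal to zero. Since $\beta(\Psi)\ge-\eps$, Lemma~\ref{l.partial} applies to them. Fix $\delta>0$ with $2\delta\le\eps_0$ and $2\delta C_1\le\frac12$.

By \eqref{e.dense}, the set $\bigcup_{n\ge0}T^{-n}W^\st(p)$ contains finite subsets that are as dense as we like. Take the bracket of $x_0$ with a point of such a subset. We get $x_1\in W^\uu_\delta(x_0)$ and $0\le n_1\le n_0$ with
$$
\dd(T^{n_1+i}x_1,T^ip)\le e^{-\lambda i}\quad\text{for all }i\ge0,
$$
where $n_0$ depends only on $T$, $p$ and $\delta$. Symmetrically, we get $y_1\in W^\st_\delta(y_0)$ and $0\le n_2\le n_0$ with $\dd(T^{-n_2-i}y_1,T^{-i}p)\le e^{-\lambda i}$. Define
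\begin{gather*}
j\coloneqq n_1+2\ell,\qquad x\coloneqq T^jx_1,\qquad v\coloneqq\Psi^{-(L-j)}u,\\
k\coloneqq n_2+2\ell,\qquad y\coloneqq T^{-k}y_1,\qquad\zeta\coloneqq(\Psi^*)^{-(L+1-k)}\xi .
\end{gather*}
Then $(\Phi,x,y,v,\zeta)$ is a datum. Also $j,k\le3\alpha L$, so $bj$, $bk$, $\lambda j$ and $\lambda k$ are at most $\eps L/2$.

By \eqref{e.follows}, $T^{-j}w_a\in W^\uu_{2\delta}(x_0)$ and $T^kw_a\in W^\st_{2\delta}(y_0)$. Put $\bar u_a\coloneqq u^{T^{-j}w_a}$ and $\bar\xi_a\coloneqq\xi^{T^kw_a}$. By Lemma~\ref{l.partial} and the choice of $\delta$, their norms lie in $[\frac12,\frac32]$. The same lemma gives
$$
A_t^{L-j}(T^{-L}w_a)v=\bar u_a+O(e^{-(\lambda-2\eps)(L-j)}).
$$
Apply $A_t^j(T^{-j}w_a)$ to this equation, and argue in the same way for the adjoint:
$$
v_a=\Psi^j\bar u_a+O(e^{-(\lambda-3\eps)L}),\qquad\zeta_a=(\Psi^*)^{k-1}\bar\xi_a+O(e^{-(\lambda-3\eps)L}).
$$
The main terms have norms between $\frac12e^{-\eps L/2}$ and $\frac32e^{\eps L/2}$. Their contribution to $f_a$ is $\langle\bar\xi_a,\Psi^{j+k}\bar u_a\rangle=0$. This proves \eqref{e.bad}.

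\smallskip
\emph{Step 4: reduction to finitely many data.} Partition $X$ into finitely many sets of diameter at most $\eps_2/2$. Partition $\cK$, and the ball of radius $e^{\eps L}$ in $\R^N$, into $e^{O(L)}$ sets of diameter at most $e^{-\lambda L}$; for $\cK$ we use the $C^0$ norm. Classify the data according to the pieces that contain $\Phi$, $v$, $\zeta$, and $T^ix$, $T^iy$ for $|i|\le2L$. There are at most $e^{DL}$ classes, where \emph{$D$ does not depend on $m$}. Choose a representative of each class, independently of $t$.

Consider two data in the same class, with connecting points $w_a$ and $\hat w_a$. By \eqref{e.follows}, $\dd(T^iw_a,T^i\hat w_a)\le\eps_2$ for $|i|\le2L$. By \eqref{e.expansive}, this distance is $O(e^{-\lambda L})$ for $|i|\le L$. So corresponding factors in the matrix products that define $v_a,\zeta_a,f_a$ differ by $O(e^{-\lambda L})$. Telescope, and use the bound $Ce^{\eps n}$ for blocks of length $n$. It follows that $v_a,\zeta_a,f_a$ differ by $O(Le^{-(\lambda-4\eps)L})$ between the two data.

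Hence, if $\Phi\circ\Theta_t$ fails to be top-transverse for some $\Phi\in\cK$, then one of the representatives satisfies
\begin{equation}\label{e.event}
\|v_a\|,\ \|\zeta_a\|\ge e^{-\eps L}\quad\text{and}\quad|f_a|\le e^{-\lambda L/2}\qquad\text{for all }a .
\end{equation}

\smallskip
\emph{Step 5: the probability of \eqref{e.event}.} Fix a datum. Call an index $a$ \emph{free} if the points $T^{-i}x$ and $T^iy$, $0\le i\le L$, all lie outside the ball $B(q_a,2r)$.

These $m$ balls are disjoint. If an orbit visits their union at times $i<i'$, then \eqref{e.isolated} gives $r_0\le4re^{\Lambda(i'-i)}$. So $i'-i\ge\lambda\alpha L/(5\Lambda)$ when $L$ is large. Therefore the number of indices that are not free is at most
$$
V\coloneqq2+10\Lambda/(\lambda\alpha),
$$
which \emph{does not depend on $m$}.

Let $a$ be free. By \eqref{e.follows} and \eqref{e.isolated}, a point $T^iw_c$ with $|i|\le L$ lies in $B(q_a,r)$ only if $i=0$ and $c=a$. Condition on the matrices $t_c$ whose index is not free. Then all the vectors $v_c,\zeta_c$ are determined. For each free $a$,
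$$
f_a=\langle\zeta_a,A(w_a)v_a\rangle+r^2\rho_a(w_a)\,\langle A(w_a)^*\zeta_a,\,t_av_a\rangle
$$
is an affine function of $t_a$ alone. So these $f_a$ are conditionally independent.

We have $\rho_a(w_a)\ge\frac12$, $r^2\ge e^{-\eps L}$ and $\|A(w_a)^*\zeta_a\|\ge e^{-b}\|\zeta_a\|$. If the lower bounds in \eqref{e.event} hold, some entry of $t_a$ therefore appears in $f_a$ with a coefficient of modulus at least $e^{-b-3\eps L}/(2N)$. The conditional probability that $|f_a|\le e^{-\lambda L/2}$ is then $O(e^{-(\lambda/2-3\eps)L})$, which is at most $e^{-\lambda L/4}$ for large $L$. Consequently \eqref{e.event} has probability at most $e^{-\lambda(m-V)L/4}$.

\smallskip
Choose $m>V+4D/\lambda$. For large $L$, the probability that some representative satisfies \eqref{e.event} is at most $e^{DL-\lambda(m-V)L/4}<1$. Any $t$ outside this event has the required property.
\end{proof}

\section{Construction of extremal norms}\label{s.norms}

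\subsection{Products along pseudo-orbits}

We maximize over all pseudo-orbits, with a penalty for the jumps. In the scalar case this is the method of Bousch \cite{Bousch} and of Su, Thieullen and Yu \cite{STY}, and the next lemma is a version of the shadowing estimate in \cite{STY}. Fix $k\ge1$ with $C_0e^{-\lambda k}\le\frac12$, and put $S\coloneqq T^k$.

\begin{lemma}\label{l.shadow}
Let $x_0,\dots,x_{n-1}\in X$, and suppose that $\delta_j\coloneqq\dd(Sx_{j-1},x_j)\le\eps_1$ for $1\le j<n$. Then some $y\in X$ satisfies $\sum_{i=0}^{n-1}\dd(S^iy,x_i)\le4C_0\sum_j\delta_j$.
\end{lemma}

\begin{proof}
Put $y_0\coloneqq x_0$ and $r_0\coloneqq0$. Recursively, let $r_j\coloneqq\dd(Sy_{j-1},x_j)$ and $y_j\coloneqq[Sy_{j-1},x_j]$. The point $y_{j-1}$ lies in $W^\st_{\eps_0}(x_{j-1})$, within $C_0r_{j-1}$ of $x_{j-1}$. So $r_j\le\delta_j+r_{j-1}/2$. This shows that $r_j\le2\eps_1$, so the brackets are defined, and that $\sum r_j\le2\sum\delta_j$.

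Let $y\coloneqq S^{-(n-1)}y_{n-1}$. The point $y_j$ lies in $W^\uu_{\eps_0}(Sy_{j-1})$, within $C_0r_j$ of $Sy_{j-1}$. Hence $\dd(S^iy,y_i)\le\sum_{j>i}2^{i-j}r_j$. Summing over $i$ gives $\sum_i\dd(S^iy,x_i)\le(1+C_0)\sum r_j$.
\end{proof}

\begin{proposition}\label{p.norm}
If $\Phi\in\Aut^\theta(\E,T)$ satisfies \eqref{e.rpb}, then it has a $\theta$-H\"older extremal norm with $\|u\|\le\tribar{u}\le K^2\|u\|$.
\end{proposition}

\begin{proof}
Assume that $\beta(\Phi)=0$, and recall that $\theta=1$. Let $B\coloneqq A^k$ and
$$
\kappa\coloneqq\max\{4C_0K\Lip(B),\ \eps_1^{-1}\log K\}.
$$
We claim that, for \emph{every} finite sequence $x_0,\dots,x_{n-1}$, with $\delta_j$ as above,
\begin{equation}\label{e.pseudo}
\|B(x_{n-1})\cdots B(x_0)\|\le K\exp\Big(\kappa\sum_j\delta_j\Big).
\end{equation}
Suppose first that all $\delta_j\le\eps_1$. Take $y$ from Lemma~\ref{l.shadow}, write $B(x_i)=B(S^iy)+\Delta_i$, and expand the product. A term with $s$ factors $\Delta_i$ contains $s+1$ blocks of the form $A^h(z)$ with $h\ge0$, each of norm at most $K$. So the product has norm at most
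$$
K\prod_i(1+K\|\Delta_i\|)\le K\exp\Big(K\Lip(B)\sum_i\dd(S^iy,x_i)\Big),
$$
which gives \eqref{e.pseudo}. In general, cut the sequence at each $j$ with $\delta_j>\eps_1$. Every cut costs one more factor $K$, and $K\le e^{\kappa\delta_j}$. The claim follows.

For $x\in X$ and $u\in\R^N$, define
$$
\nu_x(u)\coloneqq\sup\ \exp\Big(-\kappa\,\dd(x,x_0)-\kappa\sum_j\delta_j\Big)\,\|B(x_{n-1})\cdots B(x_0)u\| .
$$
The supremum is over all finite sequences, and the empty sequence contributes $\|u\|$. Then $\nu_x$ is a norm, and
$$
\|u\|\le\nu_x(u)\le K\|u\|,\qquad\nu_{x'}\le e^{\kappa\dd(x,x')}\nu_x,\qquad\nu_{Sx}(B(x)u)\le\nu_x(u).
$$
The first property comes from \eqref{e.pseudo}, and the second from the triangle inequality. For the third, insert $x$ at the start of a sequence. By the first two properties, $(x,u)\mapsto\nu_x(u)$ is Lipschitz on bounded sets. Finally, for $u\in\E_x$ put
$$
\tribar{u}\coloneqq\max_{0\le i<k}\nu_{T^ix}(A^i(x)u).
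$$
This is a Lipschitz Finsler norm with the stated bounds. The third property gives $\tribar{\Phi u}\le\tribar{u}$.
\end{proof}

\subsection{Proofs of the positive results}

\begin{proof}[Proof of Theorem~\ref{t.equivalence}]
The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are clear, and (a)$\Rightarrow$(c) is Proposition~\ref{p.norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.generic}]
Let $\cG$ be the set of automorphisms that have a neighborhood on which \eqref{e.rpb} holds with a single constant. This set is open, and Proposition~\ref{p.norm} provides the norms. By Proposition~\ref{p.bounded}, $\cG$ contains all top-transverse automorphisms. So Proposition~\ref{p.dense} gives the assertion about $\cK$. Density is the case where $\cK$ is a single point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.irreducible}]
By Proposition~\ref{p.spannable}, $\Phi$ is spannable, hence top-transverse. Apply Propositions~\ref{p.bounded} and~\ref{p.norm}.
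\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.applications}]
Let $\Psi_1,\Psi_2$ be near $\Phi$. Measuring $\Psi_2$ in the extremal norm of $\Psi_1$ given by Proposition~\ref{p.norm}, we get $e^{\beta(\Psi_2)}\le e^{\beta(\Psi_1)}+K^2\|\Psi_1-\Psi_2\|_{C^0}$. This proves (a), as in \cite[Proposition~5.4]{BG}. Item (b) holds for every automorphism with an extremal norm, by \cite[Proposition~6.2]{BG}. Item (c) is the conclusion of \cite[Theorem~7.2]{BG}. Its proof uses bunching only to obtain a H\"older extremal norm, which Theorem~\ref{t.equivalence} now supplies.
\end{proof}

\appendix
\section{Appendix: Examples}\label{s.examples}

Here we prove Theorem~\ref{t.sharp}. Let $X\coloneqq\{0,1,2\}^\Z$ and $(Tx)_k\coloneqq x_{k+1}$. Define an ultrametric by
\begin{equation}\label{e.metric}
\dd(x,y)\coloneqq\max\{e^{-\omega(k)}\ ;\ x_k\ne y_k\},\qquad
\omega(k)\coloneqq\begin{cases}\lambda_\uu k&\text{if }k\ge0,\\ \lambda_\st|k|&\text{if }k<0.\end{cases}
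\end{equation}
Then $T$ is a transitive hyperbolic homeomorphism with exponents $\lambda_\uu,\lambda_\st$. The case $c\le c_d$ follows from Theorem~\ref{t.irreducible}; for $d\ge3$, take $\eta_\uu=c_d/\lambda_\uu$ and $\eta_\st=c_d/\lambda_\st$.

For $c>c_d$ we start from a cocycle with unbounded polynomial growth and conjugate it by a continuous map that is not $\theta$-H\"older. The conjugacy is chosen so that the result is $\theta$-H\"older and irreducible. Conjugacies of low regularity between regular systems are a familiar source of counterexamples; compare \cite{Llave}.

\subsection{Dimension at least three}

Let $d\ge3$ and $c>c_d$. Since $c_d<c_2$, we may assume that $c\le c_2$. Fix $\gamma\in(c_d,c)$, and define matrices $D$, $U_+$, $U_-$ by
\begin{gather*}
De_1=e_1,\qquad De_i=e_i+e_{i-1}\quad(1<i<d),\qquad De_d=e^{-\gamma}e_d,\\
U_+\coloneqq e_{d-1}e_d^*,\qquad U_-\coloneqq e_de_1^* .
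\end{gather*}
Put $U_k\coloneqq D^{-k}U_+D^k$ for $k\ge0$, and $U_k\coloneqq D^{-k}U_-D^k$ for $k<0$. Then $\|U_k\|$ is at most $e^{-\gamma|k|}$ times a polynomial in $|k|$, so $\|U_k\|=O(e^{-c_d|k|})$. Also $U_jU_k=0$ if $j,k$ are both nonnegative or both negative.

Let $g_k(x)\coloneqq\Id+x_kU_k$. Enumerate $\Z$ as $k_0,k_1,\dots$ with $\omega(k_n)$ nondecreasing, and define
$$
Q(x)\coloneqq g_{k_0}(x)\,g_{k_1}(x)\,g_{k_2}(x)\cdots,\qquad A(x)\coloneqq Q(Tx)\,D\,Q(x)^{-1}.
$$
Since $\sum\|U_k\|<\infty$, the map $Q\colon X\to\mathit{GL}(d,\R)$ is continuous. Moreover, all products of distinct $g_k$'s, in any order, are uniformly bounded, and so are their inverses.

\medskip
\emph{Growth and bunching.} We have $\|A^n(x)\|\asymp\|D^n\|\asymp n^{d-2}$. Thus $\beta=0$, and there is no extremal norm. Rescaling the basis makes the Jordan block of $D$ as close to the identity as we like. So there is a Euclidean norm $|\cdot|$ in which $\log\bol(D)<c$. In the Riemannian norm $|Q(x)^{-1}\cdot|$ we get $\log\bol(A(x))<c$. In particular, $A$ will be fiber-bunched once we know that it is $\theta$-H\"older.

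\medskip
\emph{H\"older continuity.} Let $\hat g_k(x)\coloneqq D^{-1}g_{k-1}(Tx)D$. Then $\hat g_k=g_k$ for $k\ne0$, while $\hat g_0(x)=\Id+x_0U_-$. Hence $A=D\hat QQ^{-1}$, where $\hat Q(x)\coloneqq D^{-1}Q(Tx)D$ is the product of the $\hat g_k(x)$, arranged by nondecreasing $\omega(k-1)$.

Let $Q_n$ and $\hat Q_n$ be the products obtained from $Q$ and $\hat Q$ by keeping only the indices $k_0,\dots,k_n$. Write $k=k_n$, with $n$ large. Then $Q_n=Q_{n-1}g_k$. On the other hand, $\hat Q_n$ arises from $\hat Q_{n-1}$ by inserting $g_k$ in front of some final factors $g_j$. Each of these has $\omega(j)\le\omega(k)$ and $\omega(j-1)\ge\omega(k-1)$. So $\omega(j)=\omega(k)+O(1)$, and there are boundedly many of them.

If $j$ has the same sign as $k$, then $g_j$ and $g_k$ commute. Otherwise $|j|+|k|=(\lambda_\uu^{-1}+\lambda_\st^{-1})\,\omega(k)+O(1)$, and by the definition of $c_d$,
$$
\|g_kg_j-g_jg_k\|=O(e^{-c_d(|j|+|k|)})=O(e^{-\theta\omega(k)}).
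$$
Therefore $\hat Q_n=\hat Q_{n-1}g_k+O(e^{-\theta\omega(k)})$, which gives
$$
\|\hat Q_nQ_n^{-1}-\hat Q_{n-1}Q_{n-1}^{-1}\|=O(e^{-\theta\omega(k_n)}).
$$
The matrix $\hat Q_nQ_n^{-1}$ depends only on $x_{k_0},\dots,x_{k_n}$, and it converges to $\hat QQ^{-1}$. If $\dd(x,y)=e^{-s}$, then $x_k=y_k$ whenever $\omega(k)<s$. We conclude that
$$
\|A(x)-A(y)\|=O\Big(\sum_{\omega(k)\ge s}e^{-\theta\omega(k)}\Big)=O(\dd(x,y)^\theta).
$$

\emph{Irreducibility.} Let $p$ be the zero sequence. Let $q$ have the symbol $1$ at position $0$ and zeros elsewhere. From $A=D\hat QQ^{-1}$ we see that $A=D$ at $p$ and at $T^nq$ for $n\ne0$, while $A(q)=D(\Id+U_-)(\Id-U_+)$. So \eqref{e.holonomies} gives
$$
\psi\coloneqq H^\st_{p\gets q}H^\uu_{q\gets p}=(\Id+U_-)(\Id-U_+),\qquad\psi e_1=e_1+e_d,\quad\psi e_d=e_d-e_{d-1}.
$$
Let $\F$ be a nonzero $\theta$-H\"older invariant subbundle. Then $\F_p$ is invariant under $D$ and $\psi$. It contains an eigenvector of $D$, that is, $e_1$ or $e_d$. Applying $\psi$, it contains $e_d$ and then $e_{d-1}$. Applying $D$, it contains $e_{d-2},\dots,e_1$. So $\F$ is the whole bundle, and $A$ is irreducible.

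Finally, $A$ is not spannable, by Proposition~\ref{p.bounded}.

\subsection{Dimension two}

Let $c>c_2$. We may assume that $c_2=\theta\lambda_\st$; in the other case, exchange the exponents, pass to the adjoint, and reflect the indices. Fix $\gamma\in(\theta\lambda_\st,c)$, and put
$$
B_0\coloneqq\Id,\qquad B_1\coloneqq\begin{pmatrix}1&0\\0&e^{-\gamma}\end{pmatrix},\qquad B_2\coloneqq\begin{pmatrix}1&\tau\\0&1\end{pmatrix},
$$
where $\tau>0$ is so small that $\log\bol(B_2)<c$. Products of $n$ of these matrices have norm $O(n)$, and the powers of $B_2$ are unbounded.

Choose positive integers $J$ and $R$ with $\theta\lambda_\st(J+1)\ge\gamma$ and $\lambda_\st(R-J)\ge\lambda_\uu(J+2)$. For $n\ge1$, let $Z_n$ be the cylinder of sequences that contain the word $2\,0^{Rn}1^n\,2$ with its first $1$ at position $0$. Put $G_n\coloneqq e^{(\gamma-\theta\lambda_\st(R+1))n}$. The sets $T^iZ_n$, for $n\ge1$ and $-Rn\le i<n$, are pairwise disjoint. Define
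$$
g\coloneqq\begin{cases}G_n&\text{on }T^iZ_n,\ -Jn\le i<0,\\G_ne^{-\gamma i}&\text{on }T^iZ_n,\ 0\le i<n,\\0&\text{elsewhere.}\end{cases}
$$
Since $G_n\to0$, the function $g$ is continuous. It is not $\theta$-H\"older. Indeed, take $x\in Z_n$ and change the initial $2$ of the word into a $1$. The new point $x'$ has $g(x')=0$, and
$$
g(x)/\dd(x,x')^\theta\ge e^{(\gamma-\theta\lambda_\st)n}\to\infty .
$$

Let $Q(x)\coloneqq\left(\begin{smallmatrix}1&0\\g(x)&1\end{smallmatrix}\right)$ and $A(x)\coloneqq Q(Tx)B_{x_0}Q(x)^{-1}$. As before, $\beta=0$, there is no extremal norm, and $\log\bol(A(x))<c$ in the norm $\|Q(x)^{-1}\cdot\|$.

\medskip
\emph{H\"older continuity.} When $x_0=2$ we have $g(x)=g(Tx)=0$. A direct computation then gives $A(x)=B_{x_0}+h(x)\,e_2e_1^*$, where $h$ vanishes except on two families of disjoint cylinders:
\begin{itemize}
\item On $T^{-Jn-1}Z_n$ we have $h=G_n\le e^{-\theta\lambda_\st(R-J)n}$. This cylinder prescribes the positions from $-(R-J)n$ to $(J+1)n+1$. So its distance to its complement is at least $e^{-\lambda_\st(R-J)n}$.
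\item On $T^{n-1}Z_n$ we have $h=-e^{-\theta\lambda_\st(R+1)n}$. This cylinder prescribes the positions from $-(R+1)n$ to $1$. So its distance to its complement is at least $e^{-\lambda_\st(R+1)n}$.
\end{itemize}
Hence $|h(x)-h(y)|\le2\dd(x,y)^\theta$, and $A$ is $\theta$-H\"older.

\medskip
\emph{Irreducibility.} Suppose that $\F$ is a $\theta$-H\"older invariant line bundle. At the fixed point $p$ whose symbols are all $2$, its fiber is $\R e_1$. Let $x$ satisfy $x_k=2$ for all $k\le0$. Then $T^{-n}x\to p$ exponentially fast, so $\F_{T^{-n}x}=B_2^{-n}\F_x$ tends to $\R e_1$ exponentially fast. For a line other than $\R e_1$, the angle would be of order $1/n$. Thus $\F_x=\R e_1=Q(x)\R e_1$.

The line field $Q(x)\R e_1$ is continuous and invariant, and the forward images of such points $x$ are dense. So $\F_x=Q(x)\R e_1$ for every $x\in X$. This line has slope $g(x)$, which is not $\theta$-H\"older, a contradiction. Therefore $A$ is irreducible, and Theorem~\ref{t.sharp} is proved. \qed

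\end{document}
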